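\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktoc=all,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ov}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\inte}{int}

\title[The boundary of the Leaky Abelian Sandpile Model]{The boundary of the Leaky Abelian Sandpile Model and the threshold for a circular limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

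\begin{document}

\begin{abstract}
In the leaky abelian sandpile model (Leaky-ASM) on $\Z^2$, a site holding at least $4d$ chips passes one chip to each neighbor and discards $4(d-1)$. For fixed $d>1$ and $n$ chips at the origin, Alevy and Mkrtchyan located the boundary of the visited region up to a bounded error. We find the constant term, which reduces the error to $o(1)$ in every direction. We also find the constant term when $d\to1$ and $n(d-1)\to\infty$. It is then a discontinuous function of the direction, given by an Apollonian circle packing.

We prove a shape theorem that is uniform in $n$ and $d$, with an error of optimal order as $d\to1$. When $n(d-1)$ has a finite limit we show that a limit shape exists and has flat sides. Consequently the limit shape is a disk if and only if $d\to1$ and $n(d-1)\to\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{Abelian Sandpile Model} (ASM) of Bak, Tang and Wiesenfeld \cite{BTW}, every site of $\Z^2$ carries a number of chips, and a site with at least $4$ chips may topple by handing one chip to each neighbor. A pile of $n$ chips at the origin spreads over a region of diameter of order $\sqrt n$ \cite{LP}. Pegden and Smart \cite{PS} proved that the final configuration has a scaling limit, and Bou-Rabee \cite{BR} extended this to other backgrounds. The equation satisfied by the limit was identified by Levine, Pegden and Smart \cite{LPS} in terms of an Apollonian circle packing. The boundary of the limit is Lipschitz \cite{AS}. Kalinin \cite{K} recently showed that it contains straight segments, so it is not a circle.

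The subject of this paper is the uniform \emph{Leaky Abelian Sandpile Model} (Leaky-ASM) studied by Alevy and Mkrtchyan \cite{AM}. It has a real parameter $d>1$. A site with at least $4d$ chips may topple, in which case it loses $4d$ chips and each of its four neighbors gains one. The number $t=d-1$ is the \emph{leakiness}. We start with $n$ chips at the origin and write $D_{n,d}$ for the set of \emph{visited} sites, meaning those that topple at least once. Let
\[
\Ov_d=\{p\in\R^2:\cosh p_1+\cosh p_2=2d\},\qquad N(x)=\max_{p\in\Ov_d}p\cdot x .
\]
The oval $\Ov_d$ bounds the gaseous phase of the amoeba of $4d-z-z^{-1}-w-w^{-1}$, and its dual curve is the unit sphere of the norm $N$. The outward normal to $\Ov_d$ at $p$ points along $\xi(p)=(\sinh p_1,\sinh p_2)$.

The main theorem of \cite{AM} says that for fixed $d$ the boundary of $D_{n,d}$ stays within a bounded distance of the curve $N(x)=\log n-\frac12\log\log n$. Limit shape theorems have since been proved for models with several layers in any dimension by Ballu, Boutillier, Mkrtchyan and Raschel \cite{BBMR}, and on isoradial graphs by Ballu \cite{Ba}. When $t\to0$ together with $n\to\infty$, it is shown in \cite[Theorem 1.4]{AM} that the limit shape is a disk if $t$ decays more slowly than every power of $n$. For $t=n^{\alpha-1}$ with $0<\alpha<1$ that theorem gives an inner and an outer circle whose radii have ratio $\alpha$.

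These results come from trapping the boundary between two level curves of the Green function of a killed random walk. In the norm $N$, the two curves used in \cite{AM} are about $\log(d/t)$ apart. Our first main result determines where between them the boundary lies. Throughout the paper
\[
\lambda=4nt,\qquad r=\log\lambda-\tfrac12\log\log\lambda .
\]
The parameter $d$ may depend on $n$, and we usually leave this out of the notation. Limits may be taken along any sequence of integers $n\to\infty$. The constants $\kappa_d(\theta)$ and $\kappa_1(\theta)$ in the statement are defined in Section \ref{sec:constants}.

\begin{thm}\label{thm:main}
Fix a unit vector $\theta$. Suppose that either
\begin{enumerate}
\item[(i)] $d>1$ is fixed, and put $\kappa=\kappa_d(\theta)$; or
\item[(ii)] $d\to1$ and $\lambda\to\infty$, and put $\kappa=\kappa_1(\theta)$.
\end{enumerate}
Let $p$ be the positive multiple of $\theta$ on $\Ov_d$, and let $L$ be the ray from the origin through $\xi(p)$. Let $\eps>0$ and $\omega_n=o(\sqrt{r/t})$. Then for all large $n$:
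\begin{enumerate}
\item[(a)] every $x\in D_{n,d}$ satisfies $p\cdot x\le r+\kappa+\eps$;
\item[(b)] every $x\in\Z^2$ with $p\cdot x\le r+\kappa-\eps$ and $\dist(x,L)\le\omega_n$ belongs to $D_{n,d}$.
\end{enumerate}
\end{thm}

\begin{remark}
As $\theta$ varies, $L$ runs through all rays from the origin. So for fixed $d$ the visited region near any given ray consists of the lattice points on one side of a line, whose position is determined up to $o(1)$. For example, if $4d$ is an integer and $\cosh a=2d-1$, then Proposition \ref{prop:axis} shows that the last visited site on the positive horizontal axis has coordinate
\[
\left\lfloor\frac1a\left(r+\log\frac{1+e^{-a}}{4d-1}-\frac12\log\frac{8\pi\sinh a}{a}+o(1)\right)\right\rfloor .
\]
In case (ii) we have $|p|\sim2\sqrt t$, so the boundary is located up to $o(t^{-1/2})$.
\end{remark}

The proof starts from a version of the main theorem of \cite{AM} that is uniform in $d$.

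\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ such that for all $d>1$ and all $n$ with $\lambda\ge3$,
\[
\{x\in\Z^2:N(x)\le r-C\log 2d\}\subset D_{n,d}\subset\{x\in\Z^2:N(x)\le r+C\log 2d\}.
\]
\end{thm}

\begin{remark}
In Euclidean distance the error is $O(1+t^{-1/2})$. As $t\to0$ it cannot be improved to $o(t^{-1/2})$, even with a different choice of $r$ (Remark \ref{rem:optimal}). For $t=n^{\alpha-1}$ the theorem gives a disk of radius $(\frac\alpha2+o(1))\,t^{-1/2}\log n$, which is the inner disk of \cite[Theorem 1.4]{AM}.
\end{remark}

It remains to treat bounded $\lambda$. Here the Green function no longer determines the shape, and a one-parameter family of limit shapes appears.

\begin{thm}\label{thm:critical}
For each $\mu\in[0,\infty)$ there is a compact neighborhood $\Omega_\mu$ of the origin with the following properties.
\begin{enumerate}
\item[(a)] If $n\to\infty$ and $\lambda\to\mu$, then $n^{-1/2}D_{n,d}\to\Omega_\mu$ in Hausdorff distance. Moreover, if $K$ is a compact subset of the interior of $\Omega_\mu$, then $\Z^2\cap\sqrt n\,K\subset D_{n,d}$ for large $n$.
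\item[(b)] The boundary of $\Omega_\mu$ contains a line segment perpendicular to each of the four coordinate half-axes.
\end{enumerate}
\end{thm}

The sets $\Omega_\mu$ interpolate continuously between the limit shape of the ASM with background height $-1$ and, after rescaling, the disk (Remark \ref{rem:interpolate}). We do not obtain an explicit description of them or prove that they are convex. Part (b) is nevertheless enough to decide exactly when the Leaky-ASM is round.

\begin{cor}\label{cor:round}
Let $d_n>1$ be any sequence such that $R_n=\max\{|x|:x\in D_{n,d_n}\}\to\infty$. Then $R_n^{-1}D_{n,d_n}$ converges in Hausdorff distance to the closed unit disk if and only if
\[
d_n\to1\qquad\text{and}\qquad n(d_n-1)\to\infty .
\]
\end{cor}

\subsection{The Constant Term}\label{sec:constants}
For $p\in\Ov_d$ put
\[
\gamma(p)=8\pi\,\frac{\sinh^2p_1\cosh p_2+\sinh^2p_2\cosh p_1}{p_1\sinh p_1+p_2\sinh p_2}.
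\]
This formula defines a positive continuous function on $\R^2$ if we set $\gamma(0)=8\pi$.

Let $d>1$, and let $p$ be as in Theorem \ref{thm:main}. Call $W:\R\to\Z_{\ge0}$ \emph{admissible} if for all $s\in\R$
\begin{equation}\label{eq:admissible}
W(s)\ge e^s-\frac dt,\qquad \sum_{i=1}^2\bigl(W(s+p_i)+W(s-p_i)\bigr)<4d\,(W(s)+1).
\end{equation}
The function $\lfloor e^s\rfloor$ is admissible, and so is the pointwise minimum of any family of admissible functions. Hence there is a least admissible function $V$. It is nondecreasing, because $V(\cdot+c)$ is admissible for $c\ge0$. We define
\begin{equation}\label{eq:kappad}
\sigma=\sup\{s:V(s)=0\},\qquad \kappa_d(\theta)=-\sigma-\log 4t-\tfrac12\log\gamma(p).
\end{equation}
The bounds $e^s-d/t\le V(s)\le e^s$ give $0\le\sigma\le\log(d/t)$. The two ends of this interval correspond to the two level curves of \cite{AM}.

For an integer $k\ge1$ let $\Gamma_k$ be the set of real symmetric $2\times2$ matrices $A$ for which some $g:\Z^2\to\Z$ satisfies
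\begin{equation}\label{eq:Gamma}
g(x)=\tfrac12x\cdot Ax+o(|x|^2),\qquad \Delta g\le k+3 .
\end{equation}
Here $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$. These sets were determined in \cite{LPS}, and we recall their description by circles in Section \ref{sec:matrices}. Let
\[
\rho_k(\theta)=\max\{\rho:\rho\,\theta\theta^T\in\Gamma_k\}\in[k+2,k+3].
\]
With $S_0=0$ and $S_k=\rho_1(\theta)+\dots+\rho_k(\theta)$, we define
\begin{equation}\label{eq:kappa1}
\beta(\theta)=\lim_{m\to\infty}\left(\sum_{k=1}^m\frac{\sqrt2}{\sqrt{S_k}+\sqrt{S_{k-1}}}-\log m\right),\qquad \kappa_1(\theta)=\beta(\theta)-\tfrac12\log8\pi .
\end{equation}
The $k$-th term of the sum is $1/k+O(1/k^2)$, so the limit exists uniformly in $\theta$.

\subsection{Outline}
Section \ref{sec:green} gives Green function estimates that are uniform in $d$. In Section \ref{sec:least} we combine them with the least action principle of Fey, Levine and Peres \cite{FLP} to prove Theorem \ref{thm:uniform}. The two cases of Theorem \ref{thm:main} are proved in Sections \ref{sec:fixed} and \ref{sec:vanishing}. In both, the outer bound comes from integer-valued barriers along an entire line, and the inner bound from a local limit. Section \ref{sec:critical} proves Theorem \ref{thm:critical} and Corollary \ref{cor:round}. Our continuum limits adapt the method of Pegden and Smart \cite{PS} to a threshold that grows with the number of topplings, and the argument for flat sides is Kalinin's \cite{K}. Section \ref{sec:axes} evaluates the constant term on and near the axes.

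\section{The Green Function of the Killed Random Walk}\label{sec:green}

Let $G$ be the bounded solution of $(4t-\Delta)G=\delta_0$ on $\Z^2$. Then $4tG(x)$ is the probability that a simple random walk from the origin, killed with probability $1-1/d$ at each step, dies at $x$. In particular $\sum_xG(x)=1/(4t)$. In terms of the Bessel functions defined by $\sum_jI_j(2s)z^j=e^{s(z+1/z)}$,
\begin{equation}\label{eq:bessel}
G(x)=\int_0^\infty e^{-4ds}I_{x_1}(2s)I_{x_2}(2s)\,ds .
\end{equation}

The asymptotics of $G$ for fixed $d$ go back to Ney and Spitzer \cite{NS}. For vanishing $t$ see \cite{AM}, Michta and Slade \cite{MS}, and Liu and Slade \cite{LS}. We derive the form we need by applying Laplace's method to \eqref{eq:bessel}, as in \cite{MS}. For $x\ne0$ let $p^x$ be the point of $\Ov_d$ with $p^x\cdot x=N(x)$.

\begin{lem}\label{lem:green}
There is an absolute constant $C_0$ such that
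\begin{equation}\label{eq:green-bound}
\bigl|\log G(x)+N(x)+\tfrac12\log N(x)\bigr|\le C_0\log2d\qquad\text{if }N(x)\ge8\log2d .
\end{equation}
If $d$ stays bounded and $N(x)\to\infty$, then uniformly in $d$ and $x$,
\begin{equation}\label{eq:green-asym}
G(x)=(1+o(1))\frac{e^{-N(x)}}{\sqrt{\gamma(p^x)N(x)}} .
\end{equation}
\end{lem}

\begin{proof}
Given $j\in\Z$ and $s>0$, define $q$ and $b$ by $2s\sinh q=j$ and $b=2s\cosh q=\sqrt{j^2+4s^2}$. Cauchy's formula on the circle $|z|=e^q$ gives $I_j(2s)=e^{b-jq}H(j,b)$, where
\[
H(j,b)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{b(\cos\alpha-1)+ij(\sin\alpha-\alpha)}\,d\alpha .
\]
The substitution $\alpha=y/\sqrt b$ shows that $\sqrt{2\pi b}\,H(j,b)\to1$ as $b\to\infty$, uniformly in $|j|\le b$. Also, $H(j,b)$ is the probability that the difference of independent Poisson variables with means $(b+j)/2$ and $(b-j)/2$ equals $j$. It is therefore positive and continuous for $b\ge|j|$. Hence $H(j,b)\asymp(1+b)^{-1/2}$, with absolute constants.

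Let $q_i(s)$ and $b_i(s)$ correspond to $j=x_i$. Then \eqref{eq:bessel} becomes
\[
G(x)=\int_0^\infty e^{\mathcal E(s)}\prod_{i=1}^2H(x_i,b_i(s))\,ds,\qquad \mathcal E(s)=\sum_{i=1}^2\bigl(b_i(s)-x_iq_i(s)\bigr)-4ds,
\]
and
\[
\mathcal E'(s)=2\cosh q_1(s)+2\cosh q_2(s)-4d,\qquad \mathcal E''(s)=-\sum_{i=1}^2\frac{x_i^2}{s^2b_i(s)} .
\]
So $\mathcal E$ has a unique critical point $s_*$. The point $p=(q_1(s_*),q_2(s_*))$ lies on $\Ov_d$ and satisfies $x=2s_*\xi(p)$. Thus $p=p^x$ and $\mathcal E(s_*)=-N(x)$. Write
\[
b_i^*=b_i(s_*)=2s_*\cosh p_i,\qquad Q=\sum_i\frac{x_i^2}{b_i^*}=\sum_ix_i\tanh p_i .
\]

Substitute $s=s_*y$. The ratio $b_i(s)/b_i^*$ lies between $1$ and $y$, so $-\frac{d^2}{dy^2}\mathcal E(s_*y)$ lies between $Qy^{-2}$ and $Qy^{-3}$. Integrating twice,
\[
\mathcal E(s_*y)+N(x)\le
\begin{cases}
Q(\log y+1-y),&y\le1,\\
-Q(y-1)^2/(2y),&y\ge1 .
\end{cases}
\]
The product of the two factors $H$ is at most a constant times $\max(1,1/y)$ times its value at $y=1$. For $1\le y\le2$ it is comparable to that value. These bounds give
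\begin{equation}\label{eq:laplace}
G(x)\asymp\frac{s_*e^{-N(x)}}{\sqrt{Q(1+b_1^*)(1+b_2^*)}}\qquad\text{if }Q\ge1 .
\end{equation}
They also allow dominated convergence in the variable $\sqrt Q(y-1)$. So if $Q\to\infty$ and $s_*\to\infty$, then
\[
G(x)\sim\frac{s_*e^{-N(x)}}{\sqrt{2\pi Qb_1^*b_2^*}}=\frac{e^{-N(x)}}{\sqrt{\gamma(p)N(x)}} .
\]

Finally, $|p_i|\le\log4d$, and $u/(1+u)\le\tanh u\le u$ for $u\ge0$. Since $N(x)=\sum_ix_ip_i=2s_*\,p\cdot\xi(p)$, we get
\[
\frac{N(x)}{1+\log4d}\le Q\le N(x),\qquad s_*\ge\frac{N(x)}{4d\log4d}.
\]
This proves \eqref{eq:green-asym}. If $N(x)\ge8\log2d$, then $Q\ge1$ and $s_*\ge1/d$. Hence $2s_*\le1+b_i^*\le5ds_*$, and \eqref{eq:green-bound} follows from \eqref{eq:laplace}.
\end{proof}

\section{Least Action for Leaky Sandpiles}\label{sec:least}

Let $v(x)$ be the number of times that $x$ topples. We call $v$ the \emph{odometer}; the odometer of \cite{AM} is $4dv$. It has finite support, since every toppling destroys $4t$ chips, and $D_{n,d}=\{v>0\}$. The final configuration is
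\begin{equation}\label{eq:final}
f=n\delta_0+\Delta v-4tv,\qquad 0\le f<4d .
\end{equation}
Convolving with $G$ gives $v=nG-G*f$. This yields the comparison of \cite[Section 3]{AM}:
\begin{equation}\label{eq:sandwich}
\lambda G-4d<4tv\le\lambda G .
\end{equation}

We say that a function $g$ with values in $\Z_{\ge0}$ is \emph{stabilizing} at $x$ if
\[
n\delta_0(x)+\sum_{y\sim x}g(y)<4d\,(g(x)+1).
\]
The odometer is stabilizing everywhere. As $\Delta g$ is an integer, at $x\neq0$ the condition is equivalent to
\begin{equation}\label{eq:threshold}
\Delta g(x)\le3+\bigl\lceil4t(g(x)+1)\bigr\rceil .
\end{equation}
The right side is always at least $4$. For $E\subset\Z^2$ let $\partial E$ be the set of sites outside $E$ with a neighbor in $E$. The next lemma is the least action principle of \cite{FLP} in our setting. The set $E$ may be infinite.

\begin{lem}\label{lem:least}
If $g:E\cup\partial E\to\Z_{\ge0}$ is stabilizing on $E$ and $v\le g$ on $\partial E$, then $v\le g$ on $E$.
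\end{lem}

\begin{proof}
Otherwise, consider the first moment at which some $x\in E$ is about to topple for the $(g(x)+1)$-st time. Each neighbor $y$ has toppled at most $g(y)$ times so far. Thus $x$ holds at most $n\delta_0(x)+\sum_{y\sim x}g(y)-4dg(x)<4d$ chips and cannot topple.
\end{proof}

We record three consequences. For the ASM the first is proved in \cite{AS}; we use the reflection argument given in \cite{K}, where it is credited to Shmalo. The second is the usual nondegeneracy estimate for obstacle problems. The third is a form of the axial bound of \cite{K}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] The odometer has the symmetries of the square and is nonincreasing in $|x_1|$ and in $|x_2|$.
\item[(b)] If $x\in D_{n,d}$ and $1\le\ell\le\|x\|_\infty$ is an integer, then $v(y)>\ell^2$ for some $y$ with $\|y-x\|_\infty=\ell$.
\item[(c)] If $J=\max\{x_1:x\in D_{n,d}\}$, then $v(j,0)>2(J-j)^2$ for $0\le j\le J$.
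\end{enumerate}
\end{lem}

\begin{proof}
(a) The symmetries are clear. Fix an integer $j\ge0$ and let $x^*$ be the reflection of $x$ in the line $x_2=j+\frac12$. Put $g(x)=\min(v(x),v(x^*))$ if $x_2>j$, and $g(x)=v(x)$ otherwise. Since $g\le v$, it is stabilizing wherever $g=v$. If $g(x)=v(x^*)<v(x)$, then $x\ne0$ and $g(y)\le v(y^*)$ for every $y\sim x$, including $y=x^*$ if that is a neighbor. So $g$ is stabilizing at $x$ because $v$ is stabilizing at $x^*$. Lemma \ref{lem:least} with $E=\Z^2$ gives $v\le g$, and in particular $v(x_1,j+1)\le v(x_1,j)$.

(b) The function $g(y)=|y-x|^2$ has $\Delta g=4$. It is therefore stabilizing on the box $\|y-x\|_\infty<\ell$, which omits the origin. If the claim failed, Lemma \ref{lem:least} would give $v(x)\le g(x)=0$.

(c) By (a) we have $v(J,0)>0$. If the claim failed for some $j<J$, then by (a) we would have $v\le g$ on the column $x_1=j$, where $g(x)=2(J-x_1)^2$. Since $\Delta g=4$, Lemma \ref{lem:least} on $\{x_1>j\}$ would give $v(J,0)=0$.
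\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Write $\Lambda=\log2d$. We use that $\frac12\log\lambda\le r\le\log\lambda$, and that a lattice step has norm
\begin{equation}\label{eq:step}
N(e_1)=\arccosh(2d-1)=2\arcsinh\sqrt t\le\min(2\Lambda,2\sqrt t).
\end{equation}

If $8\Lambda\le N(x)\le r-(C_0+2)\Lambda$, then \eqref{eq:green-bound} gives
\[
\log(\lambda G(x))\ge r-N(x)-C_0\Lambda\ge\log4d,
\]
so $x\in D_{n,d}$ by \eqref{eq:sandwich}. Now suppose that $N(x)<8\Lambda$ and $r\ge(C_0+12)\Lambda$. Increasing $|x_1|$ one step at a time, we reach a site with norm in $[8\Lambda,10\Lambda]$. That site is visited, and so is $x$ by Lemma \ref{lem:basic}(a). This proves the first inclusion with $C=C_0+12$.

For the second, let $x\in D_{n,d}$ with $N(x)\ge r+18\Lambda$, and let $\ell=\lceil t^{-1/2}\rceil$. By \eqref{eq:step} we have $\ell N(e_1)\le2\Lambda+2\le5\Lambda$. So every vector $z$ with $\|z\|_\infty\le\ell$ has $N(z)\le10\Lambda$, and in particular $\|x\|_\infty>\ell$. Lemma \ref{lem:basic}(b) provides a site $y$ with $v(y)>1/t$ and $N(y)\ge N(x)-10\Lambda\ge r+8\Lambda$. By \eqref{eq:sandwich} and \eqref{eq:green-bound},
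\[
\log4<\log(\lambda G(y))\le r+\tfrac12\log2-N(y)+C_0\Lambda .
\]
Hence $N(x)\le r+(C_0+10)\Lambda$. The theorem holds with $C=C_0+18$.
\end{proof}

\section{The Boundary When the Leakiness Is Fixed}\label{sec:fixed}

\subsection{Approximation by a Plane Wave}
This subsection applies to both cases of Theorem \ref{thm:main}, so $d$ is bounded and $r\to\infty$. Define the affine function
\[
\phi(x)=r-\tfrac12\log\gamma(p)-p\cdot x .
\]
The curves $t^{-1/2}\Ov_d$ have positive curvature and converge smoothly to the circle of radius $2$ as $t\to0$. Their curvatures are therefore bounded above and away from zero. If $\alpha(x)\in[0,\pi]$ is the angle between $x$ and $L$, it follows that
\begin{equation}\label{eq:curvature}
N(x)\asymp\sqrt t\,|x|,\qquad N(x)-p\cdot x\asymp N(x)\,\alpha(x)^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:window}
N(x_n)-p\cdot x_n\to0\qquad\text{if }N(x_n)\ge r/2\text{ and }\dist(x_n,L)=o(\sqrt{r/t}),
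\end{equation}
since the left side is then $O(t\dist(x_n,L)^2/N(x_n))$.

\begin{lem}\label{lem:plane}
Let $x_n$ be sites such that $\phi(x_n)$ is bounded. Then
\[
\lambda G(x_n)\le(1+o(1))e^{\phi(x_n)}.
\]
If in addition $\dist(x_n,L)=o(\sqrt{r/t})$, then $\lambda G(x_n)=(1+o(1))e^{\phi(x_n)}$.
\end{lem}

\begin{proof}
We have $N(x_n)\ge p\cdot x_n=(1+o(1))\log\lambda$. By \eqref{eq:green-asym},
\[
\lambda G(x_n)e^{-\phi(x_n)}=(1+o(1))\,e^{-(N(x_n)-p\cdot x_n)}\sqrt{\frac{\gamma(p)}{\gamma(p^{x_n})}\cdot\frac{\log\lambda}{N(x_n)}} .
\]
The ratio $\gamma(p)/\gamma(p^{x_n})$ is bounded, and it tends to $1$ along any subsequence on which $\alpha(x_n)\to0$. Along a subsequence on which $\alpha(x_n)$ is bounded away from zero, the exponential tends to $0$ by \eqref{eq:curvature}. This proves the first claim. Under the additional hypothesis $\alpha(x_n)\to0$, and the second claim follows from \eqref{eq:window}.
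\end{proof}

Since the sequence $x_n$ is arbitrary, the upper bound holds uniformly on each infinite strip $\{|\phi|\le M\}$. This is what allows us to use barriers that depend on $p\cdot x$ only.

\begin{lem}\label{lem:reduction}
If part (b) of Theorem \ref{thm:main} fails, then along a subsequence there are sites $z_n\notin D_{n,d}$ such that $\dist(z_n,L)\le\omega_n$ and $r+\kappa-p\cdot z_n$ has a finite positive limit.
\end{lem}

\begin{proof}
Take sites $z_n$ violating (b), so that $r+\kappa-p\cdot z_n\ge\eps$. Theorem \ref{thm:uniform} gives $N(z_n)\ge r-O(1)$, and then \eqref{eq:window} gives $p\cdot z_n\ge r-O(1)$. Pass to a convergent subsequence.
\end{proof}

\subsection{Proof of the First Case of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (i)]
Put
\[
s(x)=\phi(x)-\log4t=\sigma+(r+\kappa-p\cdot x).
\]

(a) Choose $M>\sigma$ so that $e^{s+\eps}-d/t\ge e^{s+\eps/2}$ for $s\ge M$. For large $n$ the half-plane $E=\{x\in\Z^2:s(x)<M\}$ omits the origin. By \eqref{eq:admissible}, the function $g(x)=V(s(x)+\eps)$ is stabilizing on $E$. On $\partial E$ we have $M\le s(x)\le M+|p|$. So for large $n$, \eqref{eq:sandwich} and Lemma \ref{lem:plane} give
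\[
v(x)\le nG(x)\le e^{s(x)+\eps/2}\le g(x)\qquad\text{for all }x\in\partial E .
\]
By Lemma \ref{lem:least}, $v\le g$ on $E$. If $p\cdot x>r+\kappa+\eps$, then $s(x)+\eps<\sigma$, so $v(x)=0$.

(b) Suppose that (b) fails, and take $z_n$ from Lemma \ref{lem:reduction}. Then $s(z_n)\to s_0>\sigma$. For each fixed $x$, Lemma \ref{lem:plane} gives $nG(z_n+x)\to e^{s_0-p\cdot x}$, so the integers $v(z_n+x)$ are bounded. Along a further subsequence, $v(z_n+x)$ is eventually equal to a constant $w(x)$ for each $x$. We have $w(0)=0$, and for all $x\in\Z^2$
\[
w(x)\ge e^{s_0-p\cdot x}-\frac dt,\qquad \sum_{y\sim x}w(y)<4d\,(w(x)+1).
\]
Define
\[
W(s)=\min\{w(x):x\in\Z^2,\ s_0-p\cdot x\ge s\}.
\]
Then $W(s)\ge e^s-d/t$. If the minimum is attained at $x$, then $W(s\mp p_i)\le w(x\pm e_i)$, so the second condition in \eqref{eq:admissible} holds as well. Thus $W$ is admissible, and
\[
0=w(0)\ge W(s_0)\ge V(s_0)\ge1,
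\]
a contradiction.
\end{proof}

\section{The Boundary When the Leakiness Tends to Zero}\label{sec:vanishing}

By \eqref{eq:threshold}, in a region where $k-1<4t(v+1)\le k$ the odometer obeys the constraint $\Delta v\le k+3$ of a sandpile without leakage. When $t$ is small these regions are wide, and the sets $\Gamma_k$ govern the odometer inside them.

\subsection{Integer Superharmonic Matrices}\label{sec:matrices}
Identify $\R^2$ with $\C$. For $j\in\Z$, the lines $\Re z=2j$ and $\Re z=2j+2$ and the unit circle centered at $2j+1$ generate an Apollonian circle packing. The union of these packings is the \emph{band packing}. Let $\mathcal B$ be the set of its closed disks. They have disjoint interiors and radii at most $1$. To any closed disk $D$ with center $a+ib$ and radius $c>0$ associate the matrix
\[
A_D=\frac12\begin{pmatrix}c+a&b\\b&c-a\end{pmatrix}.
\]
Every symmetric matrix of positive trace arises from exactly one disk, and $A_D\le A_{D'}$ in the semidefinite order if and only if $D\subset D'$. The disk $D_0\in\mathcal B$ with center $1$ and radius $1$ has $A_{D_0}=e_1e_1^T$.

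The following is \cite[Theorems 1.1 and 1.2 and Section 3]{LPS}. It is stated there for $\Delta g\le1$; adding $(k+2)x_1(x_1+1)/2$ to $g$ gives our normalization.

\begin{thm}[Levine, Pegden and Smart]\label{thm:LPS}
The set $\Gamma_k$ is closed. It consists of the matrices of trace at most $k+2$, together with the matrices $A$ such that $A\le A_D+(k+2)e_1e_1^T$ for some $D\in\mathcal B$.

For $D\in\mathcal B$ the matrix $A_D$ is rational, and there is $g_D:\Z^2\to\Z$ with $\Delta g_D\le1$ and $g_D(x)=\frac12x\cdot A_Dx+o(|x|^2)$, such that
\begin{equation}\label{eq:periodic}
g_D(x+e)=g_D(x)+x\cdot A_De+g_D(e)
\end{equation}
for all $x,e\in\Z^2$ with $A_De\in\Z^2$.
\end{thm}

In particular $\Gamma_k$ is downward closed, and $\rho_k=\rho_k(\theta)$ lies in $[k+2,k+3]$. So $\rho_k$ is nondecreasing in $k$. The next lemma supplies barriers on infinite strips, where the error $o(|x|^2)$ in \eqref{eq:Gamma} would be too large.

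\begin{lem}\label{lem:barrier}
Fix $k\ge1$, a unit vector $\theta$ and $\rho<\rho_k$. There is a constant $C$ such that for every polynomial $\psi$ with $\psi''=\rho$, some $g:\Z^2\to\Z$ satisfies $\Delta g\le k+3$ and $|g(x)-\psi(\theta\cdot x)|\le C$ on all of $\Z^2$.
\end{lem}

\begin{proof}
We first find a constant $C_1$ and $g_0:\Z^2\to\Z$ with $\Delta g_0\le k+3$, such that for each $c\in\R$ some $b(c)\in\Z^2$ satisfies
\begin{equation}\label{eq:g0}
g_0(x)+b(c)\cdot x\ge\tfrac\rho2(\theta\cdot x)^2+c\,\theta\cdot x-C_1\qquad\text{for all }x\in\Z^2 .
\end{equation}
Let $A=\rho\theta\theta^T$. If $A\in\inte\Gamma_k$, let $g_0$ satisfy \eqref{eq:Gamma} for $A+\eta I$ with some $\eta>0$. Then \eqref{eq:g0} holds with $b(c)$ a lattice point nearest to $c\theta$.

If $A\notin\inte\Gamma_k$, then $\rho_k>\rho\ge k+2$. Hence $\rho_k\theta\theta^T\le B:=A_D+(k+2)e_1e_1^T$ for some $D\in\mathcal B$. The matrix
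\[
B-A=(B-\rho_k\theta\theta^T)+(\rho_k-\rho)\theta\theta^T
\]
is singular, as otherwise $A$ would be an interior point. Both summands are positive semidefinite, so a vector $e\neq0$ in the kernel satisfies $\theta\cdot e=0$ and $Be=0$. Therefore $B$ is a multiple of $\theta\theta^T$, and $B=\rho_k\theta\theta^T$ by the definition of $\rho_k$. Since $B$ is rational, we may take $e$ to be a primitive integer vector.

Now $Be=0$ implies $A_De\in\Z^2$. By \eqref{eq:periodic}, the function $g_D(x)+(k+2)x_1(x_1+1)/2$ changes by an integer constant when $x$ is translated by $e$. As $e$ is primitive, we can subtract an integer linear function to obtain an $e$-periodic function $g_0$ with $\Delta g_0\le k+3$. By periodicity,
\[
g_0(x)=\tfrac12\rho_k(\theta\cdot x)^2+o((\theta\cdot x)^2)\qquad\text{as }|\theta\cdot x|\to\infty,
\]
and $g_0$ is bounded wherever $\theta\cdot x$ is. The vector $|e|\theta$ has integer coordinates. If $b(c)$ is its integer multiple nearest to $c\theta$, then $|(b(c)-c\theta)\cdot x|\le|e|\,|\theta\cdot x|$. Since $\rho<\rho_k$, \eqref{eq:g0} follows.

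Given $\psi$ and $z\in\Z^2$, put
\[
g^z(x)=g_0(x-z)+b(\psi'(\theta\cdot z))\cdot(x-z)+\lceil\psi(\theta\cdot z)\rceil .
\]
By \eqref{eq:g0} we have $g^z(x)\ge\psi(\theta\cdot x)-C_1$, while $g^z(z)\le\psi(\theta\cdot z)+g_0(0)+1$. So $g=\min_zg^z$ is within a constant of $\psi(\theta\cdot x)$. If $g(x)=g^z(x)$, then $\Delta g(x)\le\Delta g^z(x)\le k+3$.
\end{proof}

\subsection{Continuum Limits of the Odometer}\label{sec:limits}
Suppose that $t\to0$. Choose sites $z_n$ and mesh sizes $h=h_n\to0$ such that $4t/h^2\to\mu\in[0,\infty)$, and let
\begin{equation}\label{eq:rescale}
u_n(y)=h^2v(z_n+y/h),\qquad y\in h\Z^2 .
\end{equation}
Assume that $u_n$ converges locally uniformly to a continuous function $u$ on an open set $O$, and that each compact subset of $O$ omits the source $-hz_n$ for large $n$. In these coordinates the quantity $4t(v+1)$ in \eqref{eq:threshold} converges to $\mu u$. The next lemma and its proof follow \cite{PS}, where the threshold is constant.

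\begin{lem}\label{lem:viscosity}
Let $q$ be a quadratic polynomial with Hessian $A$, let $y_0\in O$, and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(a)] If $u-q$ has a local minimum at $y_0$ and $\mu u(y_0)<k$, then $A\in\Gamma_k$.
\item[(b)] Suppose that $u-q$ has a local maximum at $y_0$ and $u(y_0)>0$. If $k=1$ or $\mu u(y_0)>k-1$, then $A\notin\inte\Gamma_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\eta>0$, $B=A-\eta I$ and $q_B(x)=\frac12x\cdot Bx$. Fix a small $\delta>0$ and then one large $n$. Let $x_0$ be a site nearest to $z_n+y_0/h$, and put $w(x)=v(x_0+x)-v(x_0)$ and $E=\{x\in\Z^2:|x|<\delta/h\}$. By \eqref{eq:threshold}, $\Delta w\le k+3$ on $E$. By the local minimum and uniform convergence, there is $b\in\R^2$ with
\[
w(x)-q_B(x)-b\cdot x\ge\frac{\eta\delta^2}{4h^2}>|x|+1\qquad\text{for }x\in\partial E .
\]
For $m\in\Z^2$ choose $b_m\in\Z^2$ with $|b_m+b-Bm|\le1$, and define
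\[
w_m(x)=w(x-m)+b_m\cdot(x-m)+\lceil q_B(m)\rceil,\qquad x\in m+(E\cup\partial E).
\]
Then $w_m-q_B$ is less than $1$ at $m$, greater than $1$ on $m+\partial E$, and bounded below independently of $m$. Let $g(x)$ be the minimum of $w_m(x)$ over all $m$ for which it is defined. Then $g-q_B$ is bounded. The minimum is attained at some $m$ with $x\in m+E$, so $\Delta g(x)\le\Delta w_m(x)\le k+3$. Thus $B\in\Gamma_k$. Since $\Gamma_k$ is closed, $A\in\Gamma_k$.

(b) We may assume that $q(y_0)=u(y_0)$. Suppose that $A+\eta I\in\Gamma_k$ for some $\eta>0$, and let
\[
\tilde q(y)=q(y)+\tfrac\eta2|y-y_0|^2-\tfrac\eta4\delta^2 .
\]
For small $\delta$ we have $\tilde q>u$ on the circle $|y-y_0|=\delta$. We also have $\tilde q>0$ on the disk $|y-y_0|\le2\delta$, and $\mu\tilde q>k-1$ there if $k\ge2$. Take a function satisfying \eqref{eq:Gamma} for $A+\eta I$. Translating it and adding integer affine functions, we obtain $g_n:\Z^2\to\Z$ such that $\Delta g_n\le k+3$ and $h^2g_n(z_n+y/h)\to\tilde q(y)$ locally uniformly. For large $n$, by \eqref{eq:threshold}, $g_n$ is stabilizing on the sites with $|y-y_0|<\delta$, and it dominates $v$ on the boundary of that set. Lemma \ref{lem:least} gives $u(y_0)\le\tilde q(y_0)$, which is false.
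\end{proof}

\subsection{Proof of the Second Case of the Main Theorem}
We first describe the limiting profile of the odometer. Let $S(w)$ be the piecewise linear function on $[0,\infty)$ with $S(k)=S_k$. Define $U(s)=0$ for $s\le0$, and define $U(s)$ for $s>0$ by
\[
\int_0^{U(s)}\frac{dw}{\sqrt{2S(w)}}=s .
\]
Then $U'=\sqrt{2S(U)}$ is locally Lipschitz, and $U''=\rho_k$ wherever $k-1<U<k$. The integral over $[k-1,k]$ is the $k$-th term of the sum in \eqref{eq:kappa1}. So with $\beta=\beta(\theta)$,
\begin{equation}\label{eq:Uasym}
U(s+\beta)\sim e^s\qquad\text{as }s\to\infty .
\end{equation}
Since $\rho_k$ is nondecreasing in $k$, almost everywhere we have
\begin{equation}\label{eq:Usecond}
U''\le\rho_k\ \text{ on }\{U<k\},\qquad U''\ge\rho_k\ \text{ on }\{U>k-1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (ii)]
Let $h=|p|$, so that $p=h\theta$ and $4t/h^2\to1$. Since $\gamma(p)\to8\pi$, uniformly in $x$ we have
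\begin{equation}\label{eq:phi2}
\phi(x)=-\beta+(r+\kappa-p\cdot x)+o(1).
\end{equation}

(a) Let $\bar u(s)$ be the supremum of all subsequential limits of $h^2v(x_n)$, over sites $x_n$ with $\phi(x_n)\to s$. This function is upper semicontinuous. It vanishes for large negative $s$ by Theorem \ref{thm:uniform}, and $\bar u(s)\le e^s$ by \eqref{eq:sandwich} and Lemma \ref{lem:plane}. We claim that
\begin{equation}\label{eq:upper}
\bar u(s)\le U(s+\beta)\qquad\text{for all }s .
\end{equation}

If not, there is $\zeta>0$ such that $\bar u$ exceeds $Z(s)=U(s+\beta+\zeta)$ somewhere. By \eqref{eq:Uasym} there is $M$ such that $\bar u(s)\le Z(s)$ for $|s|\ge M$. For small $\eta>0$, the function $\bar u(s)-Z(s)+\eta s^2$ then attains its maximum over $[-M,M]$ at an interior point $s_0$ with $\bar u(s_0)>Z(s_0)$. Let $k=\lfloor Z(s_0)\rfloor+1$, so that $Z(s_0)<k$ and $\bar u(s_0)>k-1$.

By \eqref{eq:Usecond}, a parabola with second derivative $\rho_k-2\eta$ touches $\bar u$ from above at $s_0$. Add $\frac\eta2(s-s_0)^2-\frac\eta4\delta^2$ to it, with $\delta$ small. We obtain a polynomial $\psi$ with $\psi''=\rho_k-\eta$ such that
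\begin{gather*}
\psi(s_0)<\bar u(s_0),\qquad \psi(s_0\pm\delta)>\bar u(s_0\pm\delta),\\
\psi>k-1\quad\text{on }[s_0-2\delta,s_0+2\delta].
\end{gather*}
The function $h^{-2}\psi(\phi(x))$ is a polynomial in $\theta\cdot x$ with second derivative $\rho_k-\eta$. Lemma \ref{lem:barrier} gives $g_n:\Z^2\to\Z$ with $\Delta g_n\le k+3$ and $h^2g_n=\psi\circ\phi+O(h^2)$, uniformly on $\Z^2$.

Let $E$ be the strip $\{x\in\Z^2:|\phi(x)-s_0|<\delta\}$, which omits the origin for large $n$. For large $n$ we also have $4tg_n>k-1$ on $E\cup\partial E$, so $g_n$ is stabilizing on $E$ by \eqref{eq:threshold}. By the definition of $\bar u(s_0\pm\delta)$, eventually $v\le g_n$ on all of $\partial E$. Lemma \ref{lem:least} gives $v\le g_n$ on $E$, and so $\bar u(s_0)\le\psi(s_0)$. This contradiction proves \eqref{eq:upper}.

Now suppose that along a subsequence there are $z_n\in D_{n,d}$ with $p\cdot z_n>r+\kappa+\eps$. Then $\phi(z_n)\le-\beta-\eps+o(1)$ by \eqref{eq:phi2}, and $\phi(z_n)$ is bounded below by Theorem \ref{thm:uniform}. Lemma \ref{lem:basic}(b) with $\ell=\lfloor\eps/(4h)\rfloor$ gives sites $x_n$ with $|\phi(x_n)-\phi(z_n)|\le\eps/2$ and $h^2v(x_n)\ge\eps^2/16-o(1)$. So $\bar u(s)>0$ for some $s\le-\beta-\eps/2$, contrary to \eqref{eq:upper}.

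(b) Suppose that (b) fails, and take $z_n$ from Lemma \ref{lem:reduction}. By \eqref{eq:phi2}, $\phi(z_n)\to s_0>-\beta$. Define $u_n$ by \eqref{eq:rescale}, and put $s(y)=s_0-\theta\cdot y$. By \eqref{eq:sandwich} and Lemma \ref{lem:plane}, locally uniformly in $y$,
\[
e^{s(y)}-4-o(1)\le u_n(y)\le e^{s(y)}+o(1).
\]
By \eqref{eq:final}, the Laplacians of $u_n$ on $h\Z^2$ are locally bounded. The interior gradient estimate for the discrete Poisson equation shows that the $u_n$ are locally uniformly Lipschitz. So along a subsequence they converge locally uniformly on $\R^2$ to a function $u\ge0$ with $u(0)=0$ and $u(y)\ge e^{s(y)}-4$. Lemma \ref{lem:viscosity} applies to $u$ with $\mu=1$.

Fix $0<\zeta<s_0+\beta$ and now let $Z(s)=U(s+\beta-\zeta)$, so that $Z(s_0)>0$. By \eqref{eq:Uasym} there is $M>s_0$ with $Z(M)\le e^M-4$. Then $u(y)\ge Z(s(y))$ on both boundary lines of the strip $\Sigma=\{y:-\beta\le s(y)\le M\}$. Choose $\eta>0$ with $\eta s^2<Z(s_0)$ on $[-\beta,M]$. Let $\nu$ be a unit vector orthogonal to $\theta$. As the sets $\Gamma_k$ are closed, there is $\eta'>0$ such that
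\begin{equation}\label{eq:outside}
(\rho_k+2\eta)\theta\theta^T-2\eta'\nu\nu^T\notin\Gamma_k\qquad\text{for }1\le k\le\lceil Z(M)\rceil .
\end{equation}
The function
\[
u(y)-Z(s(y))-\eta s(y)^2+\eta'(\nu\cdot y)^2
\]
tends to infinity at both ends of $\Sigma$, so it attains its minimum over $\Sigma$ at some $y_0$. Its value at $0$ is at most $-Z(s_0)$. Hence $0\le u(y_0)<Z(s(y_0))$, and $y_0$ is an interior point of $\Sigma$. Let $k=\lceil Z(s(y_0))\rceil$, so that $u(y_0)<k$ and $Z(s(y_0))>k-1$. By \eqref{eq:Usecond}, a quadratic polynomial whose Hessian is the matrix in \eqref{eq:outside} touches $u$ from below at $y_0$. This contradicts Lemma \ref{lem:viscosity}(a).
\end{proof}

\section{The Limit Shape When the Leakiness Is of Order $1/n$ or Smaller}\label{sec:critical}

Suppose that $\lambda\to\mu\in[0,\infty)$. We use \eqref{eq:rescale} with $z_n=0$ and $h=n^{-1/2}$, so that $4t/h^2=\lambda\to\mu$. Let $\Phi(y)=-\frac1{2\pi}\log|y|$.

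\subsection{Convergence of the Odometer}

\begin{lem}\label{lem:compact}
The sets $n^{-1/2}D_{n,d}$ lie in a fixed ball. Every subsequence of $u_n$ has a further subsequence that converges locally uniformly on $\R^2\setminus\{0\}$ to a function $u$ with $u-\Phi\in W^{2,3}_{\mathrm{loc}}(\R^2)$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the potential kernel of simple random walk, normalized by $\Delta\mathfrak a=\delta_0$. It satisfies $\mathfrak a(x)=\frac1{2\pi}\log|x|+c+O(|x|^{-2})$ for a constant $c$ \cite[Section 4.4]{LL}. Let $J$ be as in Lemma \ref{lem:basic}(c), so that $D_{n,d}\subset[-J,J]^2$. By \eqref{eq:final}, $v+n\mathfrak a$ is subharmonic. The maximum principle on this box gives
\begin{equation}\label{eq:logbound}
v(x)\le\frac n{2\pi}\log\frac{1+J}{1+|x|}+Cn\qquad\text{for }x\in[-J,J]^2 .
\end{equation}
At $x=(\lfloor J/2\rfloor,0)$ the left side exceeds $J^2/2$ by Lemma \ref{lem:basic}(c). Hence $J=O(\sqrt n)$.

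Let $F_n(y)=(f+4tv)(\sqrt n\,y)$, extended to be constant on the mesh square centered at each point of $h\Z^2$. These functions are supported in a fixed ball and have integral $1$. By \eqref{eq:logbound}, $0\le F_n(y)\le C(1+|\log|y||)$. So along a subsequence $F_n$ converges weakly in $L^3$ to some $F$. Since $v$ has finite support,
\[
v=\mathfrak a*\Delta v=-n\mathfrak a+\mathfrak a*(f+4tv).
\]
The right side is unchanged if a constant is subtracted from $\mathfrak a$. The kernels $\mathfrak a(\sqrt n\,y)-\frac1{2\pi}\log\sqrt n-c$ converge to $-\Phi$ in $L^2_{\mathrm{loc}}$, and locally uniformly away from $0$. It follows that $u_n\to\Phi-\Phi*F$ locally uniformly on $\R^2\setminus\{0\}$. Finally, $\Phi*F\in W^{2,3}_{\mathrm{loc}}$ by the Calder\'on--Zygmund estimate.
\end{proof}

A function in $W^{2,3}_{\mathrm{loc}}(\R^2)$ is $C^1$ and has a second order Taylor expansion at almost every point \cite[Chapters 4 and 6]{EG}. Its gradient maps null sets to null sets \cite{MM}. We use these facts as in Bony's maximum principle \cite{Bo}.

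\begin{prop}\label{prop:unique}
The functions $u_n$ converge locally uniformly on $\R^2\setminus\{0\}$ to a function $u$ that depends only on $\mu$.
\end{prop}

\begin{proof}
Let $u$ and $\tilde u$ be limits given by Lemma \ref{lem:compact}, along any two sequences with $\lambda\to\mu$. The difference $w=u-\tilde u$ extends to a compactly supported function in $W^{2,3}(\R^2)$. By symmetry it is enough to rule out $\max w>0$.

Suppose that $\max w>0$, and fix a closed ball whose interior contains the support of $w$. Fix a small $\eta>0$. For every small $b\in\R^2$, the function $w(y)+\eta|y|^2+b\cdot y$ attains its maximum over the ball at a point $y_b$ with $w(y_b)>0$. This is an interior point, so $b=-\nabla w(y_b)-2\eta y_b$. The map $y\mapsto-\nabla w(y)-2\eta y$ sends null sets to null sets. We can therefore choose $b$ such that $y_b\ne0$ and both $u$ and $\tilde u$ have second order expansions at $y_b$. Their Hessians $A$ and $\tilde A$ satisfy $A\le\tilde A-2\eta I$.

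Let $k=\lfloor\mu\tilde u(y_b)\rfloor+1$. Lemma \ref{lem:viscosity}(a), applied to $\tilde u$, gives $\tilde A-\frac\eta2I\in\Gamma_k$. As $\Gamma_k$ is downward closed, $A+\frac\eta2I\in\inte\Gamma_k$. On the other hand $u(y_b)>\tilde u(y_b)\ge0$. If $k\ge2$, then $\mu>0$ and $\mu u(y_b)>\mu\tilde u(y_b)\ge k-1$. So Lemma \ref{lem:viscosity}(b), applied to $u$, gives $A+\frac\eta2I\notin\inte\Gamma_k$. This is a contradiction.
\end{proof}

Set $u(0)=\infty$, and define $\Omega_\mu$ to be the closure of the open set $\{u>0\}$.

\begin{proof}[Proof of Theorem \ref{thm:critical}(a)]
Let $K\subset\{u>0\}$ be compact. For large $n$ every site of $\sqrt nK$ is visited. Away from the origin this follows from Proposition \ref{prop:unique}, and near the origin it then follows from Lemma \ref{lem:basic}(a). Conversely, suppose that along a subsequence $x_n\in D_{n,d}$ and $x_n/\sqrt n\to y\ne0$. For every small $\delta>0$, Lemma \ref{lem:basic}(b) with $\ell=\lfloor\delta\sqrt n\rfloor$ gives in the limit a point $y'$ with $\|y'-y\|_\infty=\delta$ and $u(y')\ge\delta^2$. So $y\in\Omega_\mu$. Since the rescaled sets lie in a fixed ball, Hausdorff convergence follows.

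It remains to see that $u>0$ on the interior of $\Omega_\mu$. If $y$ is an interior point, then $\Omega_\mu$ contains a nonempty open set of points $y'$ with $|y_1'|>|y_1|$ and $|y_2'|>|y_2|$. One of them has $u(y')>0$, and $u(y)\ge u(y')$ by Lemma \ref{lem:basic}(a).
\end{proof}

\begin{remark}\label{rem:interpolate}
If $t$ is small enough in terms of $n$, the Leaky-ASM has the same odometer as the ASM with background height $-1$ \cite[Section 1.1]{AM}. So $\Omega_0$ is the limit shape of that model. Since Theorem \ref{thm:critical}(a) holds along every sequence with $\lambda\to\mu$, a diagonal argument shows that $\Omega_\mu$ is Hausdorff continuous in $\mu$. By Theorem \ref{thm:uniform}, for $\mu\ge3$ its boundary lies between the circles of radii $\mu^{-1/2}(\log\mu-\frac12\log\log\mu\pm C)$.
\end{remark}

\subsection{Flat Sides}
Near $\partial\Omega_\mu$ we have $\mu u<1$, so the threshold in \eqref{eq:threshold} is the constant $4$. Kalinin's argument for the ASM \cite{K} is local once the axial bound is known, and so it carries over. We reproduce it for completeness. In place of his elementary lattice lemma we use the following consequence of Theorem \ref{thm:LPS}.

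\begin{lem}\label{lem:cone}
There is $\eta_0>0$ such that if $\|B\|\le\eta_0$ and $4e_1e_1^T+B\in\Gamma_1$, then $B\le0$.
\end{lem}

\begin{proof}
For small $B$ we have $e_1e_1^T+B=A_D$, where the disk $D$ is close to $D_0$. By Theorem \ref{thm:LPS}, $D$ is contained in a disk of $\mathcal B$. That disk meets the interior of $D_0$, so it equals $D_0$. Hence $A_D\le e_1e_1^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(b)]
Let $R=\max\{y_1:y\in\Omega_\mu\}>0$. By part (a), $J/\sqrt n\to R$. For $(a,b)$ near $(0,0)$ put
\[
w(a,b)=u(R-a,b)-2a^2 .
\]
Since $u$ vanishes on $y_1\ge R$, we have $\mu u<1$ near $(R,0)$. Passing to the limit in \eqref{eq:threshold} gives $\Delta u\le4$ there in the sense of distributions, so $w$ is superharmonic. Moreover
\[
w(0,b)=0,\qquad w(a,b)\ge-2a^2,\qquad w(a,0)\ge0\ \text{ for }a\ge0,
\]
the last by Lemma \ref{lem:basic}(c). We work in the quadrant $a,b\ge0$.

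We first show that
\begin{equation}\label{eq:littleo}
w(a,b)\ge-o(a^2+b^2)\qquad\text{as }(a,b)\to0 .
\end{equation}
Fix $\delta>0$. Where $a\le\delta b$ we have $w\ge-2\delta ab$. The remaining sector $0\le\delta b\le a$ has angle less than $\pi/2$. It therefore carries a harmonic function $H$, homogeneous of some degree greater than $2$, which is positive on the closed sector except at its vertex. The superharmonic function $w+2\delta ab+CH$ is nonnegative on both sides of the sector. For large $C$ it is also nonnegative on a fixed small arc, and hence inside that arc. Since $H=o(a^2+b^2)$ and $\delta$ is arbitrary, \eqref{eq:littleo} follows.

Now let $\eta=\eta_0/5$ and $0<\eta'<\eta$. For small $c>0$ consider
\[
q(a,b)=-\eta(a+b-c)^2-\eta'ab
\]
on the triangle $T=\{a,b\ge0,\ a+b\le2c\}$. On the two legs $q\le0\le w$. On the hypotenuse $q\le-\eta c^2\le w$ by \eqref{eq:littleo}, provided that $c$ is below a threshold $c_0$ independent of $\eta'$. The Hessian of $q$ has operator norm at most $\eta_0$ and is positive in the direction $(1,-1)$. By Lemmas \ref{lem:viscosity}(a) and \ref{lem:cone}, $w-q$ has no local minimum in the interior of $T$. Thus $w\ge q$ on $T$. Letting $\eta'\to0$ gives $w\ge0$ on the segment $a+b=c$.

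This holds for all $c<c_0$, and $u$ is even in its second variable. So $u(R-a,b)\ge2a^2>0$ whenever $a>0$ and $a+|b|<c_0$. The segment $\{R\}\times[-c_0,c_0]$ therefore lies in $\partial\Omega_\mu$. The other three segments are obtained by rotation.
\end{proof}

\subsection{The Threshold for a Circular Limit Shape}

\begin{proof}[Proof of Corollary \ref{cor:round}]
If $t\to0$, then $N(x)/(2\sqrt t\,|x|)\to1$ uniformly in $x\neq0$. If also $\lambda\to\infty$, Theorem \ref{thm:uniform} gives convergence to the disk.

If one of the two conditions fails, then along a subsequence either $\lambda\to\mu<\infty$ or $d\to d_\infty\in(1,\infty]$. In the first case the rescaled sets converge to a dilate of $\Omega_\mu$, which is not a disk by Theorem \ref{thm:critical}(b). In the second case $\lambda\to\infty$ and $N(x)\asymp|x|\log2d$. By Theorem \ref{thm:uniform}, $D_{n,d}$ is within bounded Hausdorff distance of the set $\{N\le r\}$, whose diameter must then tend to infinity. The ratio of the radii of this set along an axis and along a diagonal is
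\[
\frac{\sqrt2\,\arccosh d}{\arccosh(2d-1)} .
\]
This exceeds $1$ for every $d>1$, because $\cosh(\sqrt2\,s)>2\cosh s-1$ for $s>0$, and it tends to $\sqrt2$ as $d\to\infty$. So the limit is not a disk.
\end{proof}

\section{The Constant Term On and Near the Axes}\label{sec:axes}

We finish with two computations of the constants of Section \ref{sec:constants}.

\begin{prop}\label{prop:axis}
If $d>1$, $4d$ is an integer and $a=\arccosh(2d-1)$, then
\[
\kappa_d(e_1)=\log\frac{1+e^{-a}}{4d-1}-\frac12\log\frac{8\pi\sinh a}a .
\]
\end{prop}

\begin{proof}
Here $p=(a,0)$ and $\gamma(p)=8\pi(\sinh a)/a$. Put $c=(4d-1)/(4t)$ and $A=c/(1+e^{-a})$. By \eqref{eq:kappad} we must show that $e^\sigma=A$. As $4d$ is an integer, the second condition in \eqref{eq:admissible} reads
\begin{equation}\label{eq:recursion}
W(s+a)-2W(s)+W(s-a)\le4tW(s)+4d-1 .
\end{equation}
Define integers $\alpha_j$ by $\alpha_j=0$ for $j\le0$ and $\alpha_{j+1}-2\alpha_j+\alpha_{j-1}=4t\alpha_j+4d-1$ for $j\ge0$. Then
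\[
\alpha_j=c\left(\frac{\cosh(a(j+\frac12))}{\cosh(a/2)}-1\right)\qquad\text{for }j\ge-1 .
\]
Hence $\alpha_j\ge Ae^{aj}-d/t$ for all $j$, and $\alpha_j\sim Ae^{aj}$ as $j\to\infty$. The function equal to $\alpha_j$ at $\log A+aj$, and to $\lfloor e^s\rfloor$ at all other points $s$, is admissible. So $V(\log A)=0$.

Conversely, suppose that $V(s)=0$, so that $V(s-a)=0$ too. By \eqref{eq:recursion} and induction on $j\ge0$, the values and the increments of $V(s+aj)$ are at most those of $\alpha_j$. Thus $e^{s+aj}-d/t\le\alpha_j$, and letting $j\to\infty$ gives $e^s\le A$.
\end{proof}

\begin{prop}\label{prop:jump}
We have $\rho_k(e_1)=k+3$, whereas $\rho_k(\theta)\to k+2$ as $\theta\to e_1$ with $\theta\ne e_1$. Consequently
\[
\lim_{\theta\to e_1,\ \theta\ne e_1}\kappa_1(\theta)>\kappa_1(e_1)+\frac1{10}.
\]
\end{prop}

\begin{proof}
Regard $\theta$ as a complex number and let $m=k+2$. For $c>0$ we have $(m+c)\theta\theta^T-me_1e_1^T=A_D$, where $D$ has center $(m+c)\theta^2-m$ and radius $c$. So $\rho_k(\theta)-m$ is the largest $c$ for which this disk is contained in a disk of $\mathcal B$, or $0$ if there is no such $c$. For $\theta=1$ and $c=1$ the disk is $D_0$, so $\rho_k(e_1)=k+3$.

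Suppose that $\theta\to1$ and $\theta\ne1$ along a sequence on which $\rho_k(\theta)-m\to c>0$. The corresponding disks converge to the disk with center $c$ and radius $c$. Eventually they meet the interior of $D_0$, and so they must lie in $D_0$. But each contains the point $m(\theta^2-1)$, which has negative real part. This is a contradiction.

Since the convergence in \eqref{eq:kappa1} is uniform in $\theta$, we may pass to the limit term by term. Every term has a limit larger than its value at $e_1$. For the first term the difference is $\sqrt{2/3}-\sqrt{1/2}>1/10$.
\end{proof}

\begin{remark}\label{rem:optimal}
Let $t\to0$ and $\lambda\to\infty$, and suppose that
\[
\{x\in\Z^2:N(x)\le r_-\}\subset D_{n,d}\subset\{x\in\Z^2:N(x)\le r_+\}.
\]
On the sites within distance $1$ of a ray, the values of $N$ are $O(\sqrt t)$-dense. So Theorem \ref{thm:main} gives $r_-\le r+\kappa_1(e_1)+o(1)$, and $r_+\ge r+\kappa_1(\theta)-o(1)$ for every fixed $\theta$. By Proposition \ref{prop:jump}, $r_+-r_->1/10$ for large $n$. In Euclidean distance this is a gap of order $t^{-1/2}$, so the error in Theorem \ref{thm:uniform} has the optimal order.

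The same jump shows that case (ii) of Theorem \ref{thm:main} cannot hold uniformly in $\theta$. If it did, part (b) for directions $\theta_n\ne e_1$ tending to $e_1$ fast enough would contradict part (a) for $e_1$.
\end{remark}

\end{document}
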